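\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\title{Global Existence of Particle Trajectories\\ in the Renormalized Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\conf}{\mathcal{Q}}
\newcommand{\Hilb}{\mathscr{H}}
\newcommand{\cur}{\mathcal{J}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][]{\noindent \textit{Proof#1.}\ }
  {\hfill$\square$\bigskip }

\begin{document}\maketitle

\begin{abstract}
We ask whether the particle trajectories of a Bell-type quantum field
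theory survive ultraviolet renormalization. For the Nelson model of
nucleons coupled to a massive relativistic boson field in three
dimensions, we show that they do. For any coupling constant, any
number of nucleons, and any initial state in the domain of the
renormalized Hamiltonian, the law of motion defines a Markov process
that exists for all times and is $|\psi_t|^2$ distributed. The process
is pathwise unique among those whose distribution is bounded by a
multiple of $|\psi_t|^2$, and it is the limit of the processes with
cutoff. Although the self-energy is infinite, the expected number of
creation and annihilation events per unit time is finite: the
divergent part of the wavefunction does not contribute to the jump
rates. The proof rests on a general convergence theorem formulated in
terms of probability currents.
\end{abstract}

\section{Introduction}

This paper concerns the mathematical basis of Bell-type quantum field
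theories \cite{Bell,DGTZ03,DGTZ05}, which extend Bohmian mechanics to
situations in which particles are created and annihilated. Such a
theory assigns to a Hamiltonian $H$ and a state $\psi_t$ a random
motion $Q_t$ of a variable number of particles. Laplacians in $H$ give
rise to velocities, and integral operators give rise to jump rates,
see \eqref{currents} and \eqref{law} below. This recipe was formulated
for Hamiltonians with an ultraviolet cutoff. Our question is whether
it still defines a process when the cutoff is removed and the
Hamiltonian needs an infinite renormalization.

We settle this question for the Nelson model \cite{Nelson}, the
standard example of a rigorously renormalized interaction between
particles and a quantized field. We prove that the process without
cutoff exists globally, is unique and equivariant, and contains only
finitely many creation and annihilation events in any bounded time
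interval. We also prove that the processes with cutoff converge to it
uniformly on such intervals. The point matters for the foundations of
quantum field theory, because the trajectories are meant to describe
what actually happens. If they had no limit, that description would
depend on the cutoff even in a model whose quantum predictions do not.

The existence theorems known to us cover two other situations. For a
fixed number of particles, global existence was proved by Berndl et
al.\ \cite{bmex} and by Teufel and Tumulka \cite{TT}. For pure jump
processes on a discrete configuration space, it was proved by Georgii
and Tumulka \cite{GT}. Conditions for finite jump rates in the
continuum were given by D\"urr, Goldstein, Tumulka, and Zangh\`\i\
\cite{DGTZjumps}. The work closest to ours is \cite{IBC}, where a
process without cutoff is proposed for nonrelativistic bosons with
interior--boundary conditions, and its properties are derived
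non-rigorously. On the operator side, the domain of the Nelson
Hamiltonian has been studied by Griesemer and W\"unsch \cite{GW} and
described explicitly by Lampart and Schmidt \cite{LS}, whose
decomposition of the wavefunction we use.

Three difficulties have to be overcome. First, the coupling function
is not square integrable, and the usual bound on the creation rate
diverges like the self-energy. Second, the wavefunction is singular
where a boson meets a nucleon, just strongly enough that size
estimates do not prevent trajectories from running into the
singularity. Third, the velocities and rates have only Sobolev
regularity, and the relativistic kinetic energy makes the bosons
perform small jumps at a total rate that is in general infinite. The
process therefore cannot be constructed one jump after another.

The first two difficulties are resolved by one cancellation, which we
now sketch. Let $q$ be a configuration with $n$ bosons, let $V$ be the
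coupling function, and write $A\psi(y,q)=\sqrt{n+1}\,\psi(q,y)$. In an
equivariant process, the expected number of creations and
annihilations per unit time is
\begin{equation}\label{introflux}
  2\int dq\int dy\;|V(x,y)|\,
  \bigl|\Im\bigl[\,\overline{A\psi(y,q)}\,\psi(q)\bigr]\bigr|\,.
\end{equation}
At distance $r$ from a nucleon, $V$ behaves like $r^{-5/2}$ and
$A\psi$ like $r^{-1/2}$, so without the imaginary part the integral
would diverge. However, $A\psi=-W\psi+R$, where $W$ is a \emph{real}
function and $R$ is less singular. The first term drops out of
\eqref{introflux}, and for the same reason it does not drive
trajectories into the singularity.

To turn bounds on currents into statements about paths, we estimate
the expected variation of suitable functions along the path, a
technique from \cite{TT,GT}. For the third difficulty we use the
logarithmic distance of Crippa and De Lellis \cite{CDL}; versions for
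stochastic equations can be found in \cite{Zhang,CJ}. Here it has to
be combined with a parabolic metric, in which one boson derivative
counts as two nucleon derivatives, and with the weight $|\psi|^2$,
which compensates the singularities at the nodes.

Section~\ref{sec:setup} defines the model and the process.
Section~\ref{sec:general} contains a convergence theorem for general
currents. In Section~\ref{sec:Nelson} we verify its conditions for the
Nelson model. Our main result, Theorem~\ref{main}, is stated and
proved in Section~\ref{sec:main}.

\section{Setup}\label{sec:setup}

We first describe the Hamiltonian and the law of motion. We then say
what we mean by a solution, and construct solutions for truncated
Hamiltonians.

\subsection{The Nelson Hamiltonian}

Fix the number $M\geq1$ of nucleons and the coupling constant
$g\in\RRR$. The configuration space is the disjoint union $\conf$ of
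the sectors $\conf_n=\RRR^{3M}\times\RRR^{3n}$, $n\geq0$. We write
$q=(x,y_1,\ldots,y_n)$ with $x=(x_1,\ldots,x_M)$, and
\[
  r(q)=\min_{i,l}|y_l-x_i|\,,\qquad \conf^\circ=\{q: r(q)>0\}\,,
\]
with $r=\infty$ on $\conf_0$. The Hilbert space $\Hilb$ consists of
the functions in $L^2(\conf)$ that are symmetric in the boson
variables. The restriction of $\psi$ to $\conf_n$ is $\psi^{(n)}$, and
$N$ denotes multiplication by $n+1$. The free Hamiltonian is
\[
  L=1-\Delta_x+\sum_{l=1}^n\omega_{y_l}\,,\qquad
  \omega=(1-\Delta)^{1/2}\,.
\]
The constant $1$ is included so that $N\leq L$. The symbol of $\omega$
can be written as \cite[Theorem~7.12]{LL}
\begin{equation}\label{levy}
  \omega(k)=1+\int(1-\cos k\cdot h)\,\nu(h)\,dh\,,\qquad
  \nu(h)=\frac{K_2(|h|)}{2\pi^2|h|^2}\,.
\end{equation}
Here $0<\nu(h)\leq C|h|^{-4}$, and $|h|^4\nu(h)$ is bounded away from
zero on bounded sets.

Let $\chi\in C_c^\infty(\RRR^3,[0,1])$ be radial and equal to $1$ near
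the origin. For $0\leq\eps\leq1$ define the real functions
\[
  v_\eps(z)=g\int\frac{dk}{(2\pi)^3}\,\E^{\I k\cdot z}\,
  \frac{\chi(\eps k)}{\omega(k)^{1/2}}\,,\qquad
  w_\eps=(-\Delta+\omega)^{-1}v_\eps\,.
\]
Their Fourier transforms are symbols of order $-1/2$ and $-5/2$,
uniformly in $\eps$. Hence \cite[Section~VI.4]{Stein}
\begin{equation}\label{kernels}
  |v_\eps(z)|\leq C\min\bigl(|z|^{-5/2},|z|^{-4}\bigr)\,,\qquad
  |\nabla^aw_\eps(z)|\leq C|z|^{-1/2-a}\quad(a=0,1,2)\,.
\end{equation}
As $\eps\to0$, $v_\eps\to v_0$ pointwise away from the origin, and
$w_\eps\to w_0$ in $L^2$. Suppressing the index $\eps$, we put
$V(x,y)=\sum_iv_\eps(y-x_i)$ and $W(x,y)=\sum_iw_\eps(y-x_i)$, and for
$q\in\conf_n$
\[
  A\psi(y,q)=\sqrt{n+1}\,\psi(q,y)\,,\qquad
  a\psi(q)=\int V(x,y)\,A\psi(y,q)\,dy\,.
\]
The adjoint of $a$ is given by
$a^*\psi(q)=n^{-1/2}\sum_lV(x,y_l)\,\psi(q\setminus y_l)$. For
$\eps>0$ the operator
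\[
  H_\eps=L+a+a^*+c_\eps\,,\qquad c_\eps=M\int v_\eps w_\eps\,dz\,,
\]
is self-adjoint on $D(L)$. For $g\neq0$ the constant $c_\eps$ diverges
logarithmically as $\eps\to0$. We use Nelson's theorem \cite{Nelson};
for smooth cutoffs see \cite{Ammari,MM}. It states that \emph{there is
a self-adjoint operator $H_0$ such that $\E^{-\I tH_\eps}\to
\E^{-\I tH_0}$ strongly as $\eps\to0$, for every $t$.} Thus $H_0$ is
the renormalized Hamiltonian.

Constants $C$ may depend on $M$, $g$, and $\chi$, but not on $\eps$
unless this is indicated.

\subsection{Law of Motion}

A configuration $q\in\conf_n$ can jump by three kinds of \emph{moves}
$e$. We denote the resulting configuration by $qe$, and the
corresponding off-diagonal kernel of the Hamiltonian by
$\kappa(q,e)$:
\begin{center}
\begin{tabular}{lll}
move & effect & $\kappa(q,e)$\\ \hline
hop $(l,h)$ & replace $y_l$ by $y_l+h$ & $-\nu(h)$\\
creation $(l,y)$ & insert $y$ in place $l\leq n+1$ & $(n+1)^{-1/2}\,V(x,y)$\\
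annihilation $l$ & delete $y_l$ & $n^{-1/2}\,V(x,y_l)$
\end{tabular}
\end{center}
If $l$ is out of range, we set $qe=q$ and $\kappa=0$. The measure $de$
on the set of moves is counting measure in the discrete variables and
Lebesgue measure in $h$ and $y$. Every applicable move $e$ has a
reverse $\bar e$. The map $(q,e)\mapsto(qe,\bar e)$ preserves $\kappa$
and the measure $dq\,de$.

With $\psi_t=\E^{-\I tH_\eps}\psi_0$, $\|\psi_0\|=1$, we associate
\begin{equation}\label{currents}
  \rho=|\psi|^2\,,\qquad j=2\,\Im\bigl[\,\overline\psi\,\nabla_x\psi\bigr]\,,\qquad
  J(q,e)=2\kappa(q,e)\,\Im\bigl[\,\overline{\psi(qe)}\,\psi(q)\bigr]\,.
\end{equation}
Note that $J(qe,\bar e)=-J(q,e)$. According to the rule of
\cite{DGTZ05,DGTZjumps}, the nucleons move with velocity $b$ and the
move $e$ occurs with rate $\sigma$, where
\begin{equation}\label{law}
  b_t(q)=\frac{j_t(q)}{\rho_t(q)}\,,\qquad
  \sigma_t(q,e)=\frac{J_t(q,e)^+}{\rho_t(q)}\,.
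\end{equation}
Both are set to zero where $\rho=0$. These formulas do not contain
$c_\eps$, and we use them also for $\eps=0$. We will see that
$\nabla_x\psi$ is then still locally square integrable on
$\conf^\circ$.

\subsection{Currents and Solutions}

Put $|e|=\min(1,|h|^{1/2})$ for a hop and $|e|=1$ for the other
moves. For a vector $b\in\RRR^{3M}$ and a function $\sigma$ of $e$ let
\[
  \|(b,\sigma)\|=|b|+\int|e|\,|\sigma(e)|\,de\,.
\]
Fix $T<\infty$. A \emph{current} is a triple $\cur=(\rho,j,J)$ of
Borel functions, defined for $0\leq t\leq T$, such that each $\rho_t$
is a probability density, $j$ and $J$ vanish where $\rho$ does, and
\begin{equation}\label{locint}
  \int_0^Tdt\int_Kdq\;\|(j,J)\|<\infty
  \qquad\text{for all compact }K\subset\conf^\circ\,.
\end{equation}
We write $F=(b,\sigma)$ for its coefficients \eqref{law}. We say that
$\cur^m\to\cur$ if $\rho^m_t\to\rho_t$ in $L^1$ for every $t$ and
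$\int_0^T\!\int_K\|(j^m-j,J^m-J)\|\to0$ for all such $K$.

Let $\Pi$ be a Poisson point process of triples $(t,e,u)$, $u>0$, with
intensity $dt\,de\,du$, relative to a filtration satisfying the usual
conditions. Let $Q$ be an adapted process in $\conf$ with
right-continuous paths that have left limits. It \emph{accepts} the
point $(t,e,u)$ of $\Pi$ if $u<\sigma_t(Q_{t-},e)$. We call $Q$ a
\emph{solution} for $\cur$ with bound $B$ if the following holds.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Almost surely, $\int_0^T|b_t(Q_t)|\,dt$ and the sum of $|e|$
over the accepted points are finite.
\item At each accepted creation or annihilation, $Q_t=Q_{t-}e$.
Between these finitely many events, $x$ changes by
$\int b_t(Q_t)\,dt$, and $y_l$ changes by the sum of the accepted hops
with index $l$.
\item For every $t$, the distribution of $Q_t$ is bounded by
$B\rho_t\,dq$.
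\end{enumerate}
The solution is \emph{equivariant} if $B=1$, that is, if $Q_t$ has
density $\rho_t$. The compensation formula for $\Pi$ gives, for every
Borel function $G\geq0$,
\begin{equation}\label{comp}
  \EEE\sum_{\text{accepted}}G(t,Q_{t-},e)\leq
  B\int_0^Tdt\int dq\int de\;G\,J^+\,.
\end{equation}

Condition (iii) corresponds to the bounded compression of the flow in
the theory of DiPerna and Lions \cite{DL,CDL}. Some condition of this
kind is needed because $F$ is defined only almost everywhere. By (iii)
and \eqref{comp}, the choice of a Borel version of $\psi$ does not
matter. Whenever we couple initial configurations, we assume that the
initial $\sigma$-algebra contains enough independent random variables.

\subsection{Equivariance for Truncated Hamiltonians}

Let $\eps,\eta\in(0,1]$. Define $\omega_\eta$ by restricting the
integral in \eqref{levy} to $|h|>\eta$, and let $L_\eta$ be $L$ with
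$\omega_\eta$ in place of $\omega$. Put
\[
  H_{\eps,\eta}=L_\eta+\one_{n\leq1/\eta}\,(a+a^*)\,\one_{n\leq1/\eta}+c_\eps\,.
\]
Its current is given by \eqref{currents}, with $\kappa=0$ for hops of
length at most $\eta$.

\begin{lemma}\label{tame}
Let $\psi_0$ be normalized, vanish for $n>1/\eta$, and belong to every
$L^2$-Sobolev space. For every initial configuration $Q_0$ with
density $|\psi_0|^2$, the current of $\E^{-\I tH_{\eps,\eta}}\psi_0$
has an equivariant solution, which is a function of $Q_0$ and $\Pi$.
\end{lemma}

The proof combines the arguments of \cite{TT} and \cite{GT}.

\medskip

\begin{proof}[ of Lemma~\ref{tame}]
On the sectors $n\leq1/\eta$, the operator $H_{\eps,\eta}+\Delta_x$ is
bounded on every Sobolev space. So $\psi$ is smooth in $(t,q)$, with
Sobolev norms bounded on $[0,T]$. Moreover
$\sup_q\int|\kappa|\,de<\infty$ on these sectors, and
\begin{equation}\label{master}
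  \partial_t\rho+\mathrm{div}_x\,j=\int J^-\,de-\int J^+\,de\,.
\end{equation}
On $\{\rho>0\}$, the field $b$ is smooth and the total rate
$\int\sigma\,de$ is locally bounded. Jumps never end at a zero of
$\rho$. We may therefore follow $b$ until the next accepted point,
jump, and repeat. This defines $Q_t$ up to a time $\zeta$ at which the
jumps accumulate or a maximal integral curve ends.

Let $p_m(t,\cdot)$ be the density of $Q_t$ on the event that $t<\zeta$
and fewer than $m$ jumps have occurred, so that $p_0=0$. Let
$s\mapsto q_s$ be the maximal backward integral curve through $(t,q)$,
with initial time $t_0\geq0$, and let
$E_s=\exp\bigl(-\int_s^t(\mathrm{div}_x\,b+\int\sigma\,de)\bigr)$ along
it. Decomposing according to the last jump, we find
\[
  p_{m+1}(t,q)=E_0\,\rho_0(q_0)+\int_{t_0}^tds\,E_s\int de\;
  J_s(q_s,e)^-\,\frac{p_m(s,q_se)}{\rho_s(q_se)}\,.
\]
The first term is absent if the curve does not reach time $0$.
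Integrating \eqref{master} along the curve shows that $\rho_t(q)$ is
at least the right hand side with $\rho$ in place of $p_m$. By
induction, $p_m\leq\rho$. Hence $Q_t$ has density at most $\rho_t$ on
$\{t<\zeta\}$.

It follows that the expectations of the number of jumps, of the
distance traveled by $x$, and of the variation of $\log\rho_t(Q_t)$
between jumps, all up to $\min(\zeta,T)$, are bounded by the time
integrals of
\[
  \iint J^+\leq2\sup_q\int|\kappa|\,de\,,\qquad
  \int|j|\leq2\|\nabla_x\psi\|\,,
\]
and
\[
  \int\bigl|(\partial_t+b\cdot\nabla_x)\rho\bigr|
  \leq2\|\partial_t\psi\|+4\|\nabla_x\psi\|^2\,.
\]
So almost surely there are finitely many jumps, and the last piece of
the path converges to a point where $\rho>0$. Thus the process is
defined on all of $[0,T]$. A probability density bounded by $\rho_t$
equals $\rho_t$.
\end{proof}

\section{A General Convergence Theorem}\label{sec:general}

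We measure distances within a sector by the metric
\[
  d(q,q')=|x-x'|+\max_l|y_l-y_l'|^{1/2}\,,
\]
and set $d=\infty$ between different sectors. For a current $\cur$ and
a $C^1$ function $\theta:\conf\to[0,1]$ define
\[
  \Var(\theta)=\int(1-\theta)\rho_0\,dq+\int_0^Tdt\int dq\,
  \Bigl(|j\cdot\nabla_x\theta|+\int J^+\bigl(\theta(q)-\theta(qe)\bigr)^+de\Bigr).
\]
Given $h_0\in(0,1]$, we call the hops with $|h|\leq h_0$ \emph{small}
and all other moves \emph{large}. For $s>0$ put
\[
  \|(b,\sigma)\|_s=\frac{|b|}{s}+\int_{\text{small}}
  \log\Bigl(1+\frac{|e|}{s}\Bigr)\,|\sigma(e)|\,de\,.
\]
This seminorm decreases in $s$ and is at most $s^{-1}\|(b,\sigma)\|$.

\begin{theorem}\label{general}
Let $\cur$ be a current with the following two properties.
\begin{enumerate}
\item[\rm(A)] The infimum of $\Var(\theta)$ over
$\theta\in C^1_c(\conf^\circ,[0,1])$ is zero.
\item[\rm(B)] For every compact $K\subset\conf^\circ$ there are
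$h_0\in(0,1]$ and a Borel function $f:[0,T]\times K\to[0,\infty]$ with
$\int_0^T\!\int_Kf\rho<\infty$ such that
\begin{equation}\label{twopoint}
  \|F_t(q)-F_t(q')\|_{d(q,q')}\leq f_t(q)+f_t(q')
\end{equation}
for all $t$ and all $q,q'\in K$ with $0<d(q,q')\leq1$.
\end{enumerate}
Let $\cur^m\to\cur$, and let $Q^m$ be solutions for $\cur^m$ with the
same filtration, Poisson process, and bound $B$. Suppose that
$\PPP(Q_0^m\neq Q_0)\to0$.

Then $\cur$ has a solution $Q$ with bound $B$ that starts at $Q_0$, and
\[
  \sup_{t\leq T}d(Q^m_t,Q_t)\to0\qquad\text{in probability.}
\]
Almost surely, the path of $Q$ lies in a compact subset of
$\conf^\circ$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Condition (A) keeps the path away from $\{r=0\}$, from spatial
infinity, and from infinite particle number. Condition (B) replaces
Lipschitz continuity of the coefficients. The function $f$ may be
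infinite at the zeros of $\rho$, so these need no separate treatment.
\item\label{remunique} The theorem contains pathwise uniqueness. If two
solutions for $\cur$ start at the same $Q_0$, take $\cur^m=\cur$ and
let $Q^m$ alternate between them. Since the sequence converges, they
coincide.
\end{enumerate}

\begin{proof}[ of Theorem~\ref{general}]
We write $\iint$ for integration over $[0,T]\times K$. Since
$F^m\rho^m=(j^m,(J^m)^+)$, convergence of the currents implies
\begin{equation}\label{transfer}
  \iint\|F^m-\tilde F\|\,\rho^m\longrightarrow\iint\|F-\tilde F\|\,\rho
\end{equation}
for every measurable $\tilde F$ with $\|\tilde F\|$ bounded. We will
also use that continuous functions $\tilde F$ on $[0,T]\times K$ make
the right hand side arbitrarily small.

\emph{Step 1: Confinement.} Let $\theta\in C_c^1(\conf^\circ,[0,1])$
have support $K$. If $\theta(Q^m_t)=0$ for some $t\leq T$, then
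$1-\theta(Q_0^m)$ and the total decrease of $\theta$ along the path
add up to at least $1$. By (iii) and \eqref{comp}, this has
probability at most $B\,\Var^m(\theta)$, where $\Var^m$ refers to
$\cur^m$. Since $(\theta(q)-\theta(qe))^+\leq C_\theta|e|\one_K(q)$, we
have $\Var^m(\theta)\to\Var(\theta)$, and by (A) this can be made as
small as we wish. Fix $\theta$, and take $h_0$ and $f$ from (B). By
\eqref{locint} we may assume $f\geq\|F\|$.

For two indices $m,m'$ put $d_t=d(Q^m_t,Q^{m'}_t)$. Let $0<s\leq1$,
and let $\tau$ be the minimum of $T$ and the first time at which one
of three things happens: $\theta$ vanishes at one of the two
configurations, a large move is accepted by exactly one of the
processes, or $d_t\geq s$.

\emph{Step 2: Large moves.} The probability that the second case
occurs at $\tau$ is at most
\[
  h_0^{-1/2}\,\EEE\int_0^\tau\bigl\|F^m_t(Q^m_t)-F^{m'}_t(Q^{m'}_t)\bigr\|\,dt\,.
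\]
Insert a continuous $\tilde F$. By \eqref{transfer}, the upper limit
of the expectation as $m,m'\to\infty$ is at most
\[
  2B\iint\|F-\tilde F\|\,\rho+T\sup_{t,\;d(q,q')\leq s}\|\tilde F_t(q)-\tilde F_t(q')\|\,.
\]
Hence this upper limit tends to zero with $s$.

\emph{Step 3: Gradual separation.} Fix $s$, let $\lambda>0$, and
consider $\log(1+d_t/\lambda)$. A move accepted by both processes does
not increase $d_t$. A small hop accepted by only one increases it by
at most $|e|$, and such hops occur with rate
$|\sigma^m(Q^m,e)-\sigma^{m'}(Q^{m'},e)|$. By (i), the boson part of
$d_t$ changes only through these jumps and the common moves before
$\tau$. The expected total increase of $\log(1+d_t/\lambda)$ in
$(0,\tau]$ due to the drift and the small hops is therefore at most
\[
  I=\EEE\int_0^\tau\bigl\|F^m_t(Q^m_t)-F^{m'}_t(Q^{m'}_t)\bigr\|_{\lambda+d_t}\,dt\,.
\]
For $\Lambda>0$ let $\tilde F=F\,\one_{f\leq\Lambda}$, so that
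$\|\tilde F\|\leq\Lambda$, and let
\[
  G=\min(f,\Lambda)+\lambda^{-1}\Lambda\,\one_{f>\Lambda}\,.
\]
Then $\|\tilde F(q)-\tilde F(q')\|_{\lambda+d(q,q')}\leq G(q)+G(q')$
for $q,q'\in K$ with $d(q,q')\leq1$. This follows from
\eqref{twopoint} if $f\leq\Lambda$ at both points, and from
$\|\tilde F\|\leq\Lambda$ otherwise. Since $G$ is bounded,
\eqref{transfer} gives
\begin{align*}
  \limsup_{m,m'\to\infty}I
  &\leq2B\iint\bigl(G+\lambda^{-1}\|F-\tilde F\|\bigr)\rho\\
  &\leq2B\iint f\rho+\frac{4B}{\lambda}\iint f\,\one_{f>\Lambda}\,\rho\,.
\end{align*}
Let $\Lambda\to\infty$. Consider the event that $d_0=0$ and that the
third case, but not the second, occurs at $\tau$. By Markov's
inequality, the upper limit of its probability is at most
$2B\iint f\rho\,/\log(1+s/\lambda)$. As $\lambda$ is arbitrary, this
upper limit is zero.

\emph{Step 4: The limit.} By Steps 1--3, the sequence $Q^m$ is Cauchy
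in probability for the uniform distance. Its limit $Q$ is adapted, has
right-continuous paths with left limits, and satisfies (iii). By
Step~1, it stays in $K$ with probability at least $1-B\,\Var(\theta)$.
Together with \eqref{locint} and \eqref{comp}, this gives (i) and the
last assertion of the theorem. Inserting a continuous $\tilde F$ once
more, we obtain
\[
  \EEE\int_0^T\one_K(Q_t^m)\,\one_K(Q_t)\,\bigl\|F^m_t(Q^m_t)-F_t(Q_t)\bigr\|\,dt\longrightarrow0\,.
\]
Hence $\int_0^T|b^m(Q^m)-b(Q)|\,dt$ tends to zero in probability, and
so does the sum of $|e|$ over the points accepted by exactly one of
$Q^m$ and $Q$. When this sum is less than $1$, the two processes
accept the same creations and annihilations, and the sum bounds the
total length of the hops on which they differ. Thus (ii) passes to the
limit.
\end{proof}

Condition (B) follows from local regularity of the wavefunction. Fix a
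smooth function $\vartheta:\RRR^3\to[0,1]$ with $\vartheta(z)=0$ for
$|z|\leq1$ and $\vartheta(z)=1$ for $|z|\geq2$, and put
\[
  \theta_\delta(q)=\prod_{i,l}\vartheta\Bigl(\frac{y_l-x_i}{\delta}\Bigr)\,.
\]

\begin{lemma}\label{lusin}
Suppose that $\sup_{t\leq T}\|L\,\theta_\delta\psi_t^{(n)}\|<\infty$
for all $n$ and all $\delta\in(0,1]$. Then the coefficients
\eqref{law} satisfy {\rm(B)}.
\end{lemma}

\begin{proof}
We may assume $K\subset\conf_n$. Choose $\delta\leq1$ with
$r\geq4\delta$ on $K$, and let $h_0=\delta$. Fix $t$ and put
$u=\theta_\delta\psi_t^{(n)}$, so that $\nabla_x^2u$ and $\nabla_yu$
are square integrable. For $q\in K$ and small $e$,
\begin{equation}\label{quot}
  b=2\,\Im\frac{\nabla_xu}{u}\,,\qquad
  \sigma(\cdot,e)=2\nu(h)\Bigl(\Im\frac{u_e}{u}\Bigr)^+,\qquad
  u_e(q):=u(qe)-u(q)\,.
\end{equation}

We begin with a parabolic version of the pointwise inequality for
Sobolev functions \cite{Hajlasz}. A prime denotes evaluation at $q'$,
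and $d=d(q,q')$. We claim that there is a function
$\gamma\geq|u|+|\nabla_xu|$, infinite on a null set, with
$\|\gamma\|\leq C_n\|Lu\|$ and
\begin{equation}\label{pointwise}
\begin{split}
  |\nabla_xu'-\nabla_xu|&\leq d\,(\gamma+\gamma')\,,\\
  |u'-u-\nabla_xu\cdot(x'-x)|&\leq d^2\,(\gamma+\gamma')
\end{split}
\end{equation}
for all $q\neq q'$ in $\conf_n$. Let $\Gamma$ be the maximal function
of $|\nabla_x^2u|+|\nabla_yu|$ over the balls of the metric $d$.
Lebesgue measure is doubling for $d$, so $\|\Gamma\|\leq C_n\|Lu\|$.
Put $U_s=\exp(s^2\Delta_x+s^4\Delta_y)u$. If $a+2a'\geq2$, we may
place all derivatives except $\nabla_x^2$ or $\nabla_y$ on the
Gaussian, and obtain
\[
  |\nabla_x^a\nabla_y^{a'}U_s|\leq C_n\,s^{2-a-2a'}\,\Gamma(q)
  \qquad\text{on the ball of radius $s$ around }q\,.
\]
Since $\partial_sU_s=2s\Delta_xU_s+4s^3\Delta_yU_s$, integration in
$s$ gives $|u-U_s|\leq C_ns^2\Gamma$ and
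$|\nabla_x(u-U_s)|\leq C_ns\Gamma$ outside a null set. Taylor's
formula for $U_d$ now yields \eqref{pointwise} with
$\gamma=C_n\Gamma+|u|+|\nabla_xu|$.

Let $\gamma^*$ be the sum of $\gamma$ and its Hardy--Littlewood
maximal functions in the single variables $y_1,\ldots,y_n$. Put
$\mu=\gamma^*/|u|\geq1$, with $\mu=\infty$ where $u=0$. We show
\eqref{twopoint} with $f=C_n\mu^2$. This suffices, because
$\int_Kf\rho\leq C_n\|\gamma^*\|^2\leq C_n\|Lu\|^2$.

Let $q,q'\in K$ with $0<d\leq1$ and, without loss of generality,
$|u|\geq|u'|>0$. By \eqref{pointwise}, $|u-u'|/|u|\leq2d(\mu+\mu')$.
So for any function $\xi$,
\begin{equation}\label{quotient}
  \Bigl|\frac{\xi}{u}-\frac{\xi'}{u'}\Bigr|\leq
  \frac{|\xi-\xi'|}{|u|}+2d\,(\mu+\mu')\,\frac{|\xi'|}{|u'|}\,.
\end{equation}
Taking $\xi=\nabla_xu$ gives $|b-b'|\leq Cd(\mu+\mu')^2$.

For a small hop put $\gamma_e(q)=\gamma(q)+\gamma(qe)$. From
\eqref{pointwise} we get $|u_e|\leq|h|\gamma_e$. Apply the second
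inequality in \eqref{pointwise} to the pairs $q,q'$ and $qe,q'e$, and
the first to the pair $q,qe$. For $|h|\geq d^2$ this gives
\[
  |u_e-u_e'|\leq2d\,|h|^{1/2}(\gamma_e+\gamma_e')\,.
\]
We use \eqref{quotient} with $\xi=u_e$ if $|h|\geq d^2$, and
$|\sigma-\sigma'|\leq\sigma+\sigma'$ otherwise. In both cases,
\eqref{quot} and $\nu\leq C|h|^{-4}$ imply
\[
  |\sigma-\sigma'|\,\log\Bigl(1+\frac{|h|^{1/2}}{d}\Bigr)\leq
  C\,d^{-6}\,\Phi\Bigl(\frac{h}{d^2}\Bigr)
  \Bigl(\frac{\gamma_e}{|u|}+\frac{\gamma_e'}{|u'|}\Bigr)(\mu+\mu')\,,
\]
where $\Phi(z)=\min(|z|^{-5/2},|z|^{-13/4})$. The function $\Phi$ is
radially decreasing and integrable on $\RRR^3$. The integral over the
small hops is therefore bounded in terms of the maximal functions, by
$C_n(\mu+\mu')^2$.
\end{proof}

\section{The Current of the Nelson Model}\label{sec:Nelson}

For $\psi\in D(H_\eps)$ write $[\psi]=\|H_\eps\psi\|+\|\psi\|$, and
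define a function on $\RRR^3\times\conf$ by
\[
  R(y,q)=A\psi(y,q)+W(x,y)\,\psi(q)\,.
\]

\begin{proposition}\label{estimates}
For $0\leq\eps\leq1$, $\psi\in D(H_\eps)$, $0<\delta\leq1$, and all
$i$ and $n$,
\begin{align}
  \|N\psi\|+\|L^{1/5}\psi\|&\leq C[\psi]\,,\label{estN}\\
  \bigl\|\,|y-x_i|^{-16/15}R\,\bigr\|&\leq C[\psi]\,,\label{estR}\\
  \|\one_{r\leq3\delta}\,\psi\|&\leq C\delta\,[\psi]\,,\label{estmass}\\
  \|L\,\theta_\delta\psi^{(n)}\|&\leq C_n\,\delta^{-1}[\psi]\,.\label{estreg}
\end{align}
\end{proposition}

Regularity statements of the type \eqref{estN} are contained in
\cite{GW,LS}, and the function $\phi$ below is taken from \cite{LS}.
We include the whole argument because we need \eqref{estR} and
uniformity in $\eps$.

\medskip

\begin{proof}[ of Proposition~\ref{estimates}]
It suffices to treat $\eps>0$. Indeed, for $\psi\in D(H_0)$ the vectors
\begin{equation}\label{recovery}
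  \psi^\eps=(H_\eps+\I)^{-1}(H_0+\I)\psi
\end{equation}
converge to $\psi$ by Nelson's theorem and satisfy
$[\psi^\eps]\leq2[\psi]$. The estimates pass to the limit by Fatou's
lemma and weak compactness.

\emph{Step 1: A Hardy inequality.} Let $P=(1-\Delta_x)^{1/2}$. On
functions $u(y,q)$, let $\omega$ act on the extra variable $y$. For
$\alpha,\beta\geq0$ with $s=\alpha+\beta<3/2$,
\begin{equation}\label{hardy}
  \bigl\|\,|y-x_i|^{-s}u\,\bigr\|\leq C\,\|\omega^\alpha P^\beta u\|\,.
\end{equation}
To see this, pass to the variable $z=y-x_i$, with dual variable $k$,
and fix the total momentum $p$ of the pair. The weight on the right is
at least $|k|^\alpha|p-k|^\beta$. It is thus at least $|k|^s$ where
$|k|\leq|p-k|$, and at least $|p-k|^s$ elsewhere. Split $u=u_1+u_2$
accordingly, and apply the fractional Hardy inequality
$\|\,|z|^{-s}u\|\leq C\|\,|k|^s\hat u\|$ \cite{Herbst} to $u_1$ and to
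$\E^{-\I p\cdot z}u_2$.

For $\alpha\leq1/2$ we have
$\sum_l\omega_{y_l}^{2\alpha}\leq N^{1-2\alpha}L^{2\alpha}$, and hence
\begin{equation}\label{Abound}
  \|\omega^\alpha P^\beta A\xi\|\leq\|N^{1/2-\alpha}L^{\alpha+\beta/2}\xi\|\,.
\end{equation}
By \eqref{kernels}, $|z|^sv_\eps$ is bounded in $L^2$ for $1<s<3/2$.
We combine this with the Cauchy--Schwarz inequality in $y$,
\eqref{hardy}, and \eqref{Abound}, for $(\alpha,\beta)=(\frac12,\frac35)$
and $(\frac1{10},\frac{14}{15})$. This bounds $\|a\xi\|$ by
$C\|L^{4/5}\xi\|$ and by $C\|N^{2/5}L^{17/30}\xi\|$. By duality,
\begin{equation}\label{astar}
  \|L^{-4/5}a^*\xi\|\leq C\|\xi\|\,,\qquad
  \|L^{-17/30}a^*\xi\|\leq C\|N^{2/5}\xi\|\,.
\end{equation}

\emph{Step 2: Subtraction of the singularity.} Put
\[
  \phi=\psi+L^{-1}a^*\psi\in D(L)\,.
\]
By \eqref{astar}, $\|\phi\|\leq C\|\psi\|$, and $L^{-1}a^*$ maps sector
$n$ to sector $n+1$ with norm at most $C(n+1)^{-1/5}$. So the Neumann
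series for $(1+L^{-1}a^*)^{-1}$ converges in the operator norm of
$D(N^p)$, $0\leq p\leq1$, and $\|N^p\psi\|\leq C\|N^p\phi\|$. Using
$\psi=\phi-L^{-1}a^*\psi$ and \eqref{astar} once more, we find
\begin{equation}\label{psiphi}
  \|N\psi\|\leq C\|L\phi\|\,,\qquad
  \|N^{7/10}L^{1/5}\psi\|\leq C\|L^{9/10}\phi\|\,.
\end{equation}

The relations $AL=(L+\omega)A$ and $Aa^*=a^*A+V$ give $R=R_1+R_2+R_3$
with
\[
  R_1=A\phi\,,\qquad R_2=-(L+\omega)^{-1}a^*A\psi\,,\qquad
  R_3=W\psi-(L+\omega)^{-1}V\psi\,.
\]
By \eqref{Abound} and \eqref{astar},
\begin{align*}
  \|\omega^{1/2}P^{17/30}R_1\|&\leq\|L^{47/60}\phi\|\,,\\
  \|\omega^{1/5}P^{13/15}R_2\|&\leq\|L^{-17/30}a^*\omega^{1/5}A\psi\|
  \leq C\|N^{7/10}L^{1/5}\psi\|\,.
\end{align*}
The term of $R_3$ belonging to nucleon $i$ acts in Fourier space as
follows. Let $p$ be the momentum of this nucleon and $\lambda^2$ the
value of $L$, both in $\psi$. Then $\hat\psi$ is multiplied by
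$\hat v_\eps(k)\,m(k)$, where
\[
  m(k)=\frac{1}{k^2+\omega(k)}-\frac{1}{(p-k)^2+\lambda^2-p^2+\omega(k)}\,,
\]
and $p$ is shifted to $p-k$. For $|k|\geq4\lambda$ we have
$|m|\leq C\lambda|k|^{-3}$. For $|k|\leq4\lambda$ we use
\[
  m(k)^2\leq C\omega(k)^{-4}+C\omega(k)^{-1/3}\,\omega(p-k)^{-10/3}\,.
\]
Together these give $\int\omega^{17/15}m^2\,dk\leq C\lambda^{4/5}$.
Since $|\hat v_\eps|^2\leq C/\omega$, it follows that
$\|\omega^{16/15}R_3\|\leq C\|L^{1/5}\psi\|$. In each of the three
bounds the exponents of $\omega$ and $P$ add up to $16/15$. So
\eqref{hardy} and \eqref{psiphi} yield
\begin{equation}\label{Rphi}
  \bigl\|\,|y-x_i|^{-16/15}R\,\bigr\|\leq C\|L^{9/10}\phi\|\,.
\end{equation}

\emph{Step 3: Return to the Hamiltonian.} Insert $A\psi=R-W\psi$ in
the definition of $a\psi$. The constant $c_\eps$ cancels, and
\begin{equation}\label{Hformula}
  H_\eps\psi=L\phi+\int VR\,dy-\sum_{i\neq i'}(v_\eps*w_\eps)(x_i-x_{i'})\,\psi\,.
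\end{equation}
By \eqref{Rphi}, the second term has norm at most $C\|L^{9/10}\phi\|$.
The Fourier transform of $v_\eps*w_\eps$ is bounded by $C\omega^{-3}$,
so this function is bounded in $L^{15/2}$ by the Hausdorff--Young
inequality. The Sobolev inequality then bounds the third term by
$C\|P^{2/5}\psi\|\leq C\|L^{9/10}\phi\|$. We absorb these two terms by
interpolation and obtain $\|L\phi\|\leq C[\psi]$. This proves
\eqref{estN} and \eqref{estR}. By \eqref{kernels}, $w_\eps$ has $L^2$
norm at most $C\delta$ on any ball of radius $3\delta$. Therefore
\[
  \|\one_{r\leq3\delta}\,\psi\|\leq\sum_i\bigl\|\one_{|y-x_i|\leq3\delta}\,(R-W\psi)\bigr\|
  \leq C\delta\,[\psi]\,,
\]
which is \eqref{estmass}.

\emph{Step 4: Regularity away from the nucleons.} We work in
$\conf_n$. Here
\[
  L\theta_\delta\psi=\theta_\delta L\phi-\theta_\delta a^*\psi
  +\sum_l[\omega_{y_l},\theta_\delta]\psi-(\Delta_x\theta_\delta)\psi
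  -2\nabla_x\theta_\delta\cdot\nabla_x\psi\,.
\]
The first four terms have norm at most $C_n\delta^{-1}[\psi]$. For the
second, this holds because $\|\one_{|z|\geq\delta}v_\eps\|\leq C/\delta$.
For the third, $|\omega(k)-\omega(k')|\leq|k-k'|$ shows that the
commutator of $\omega$ with each factor of $\theta_\delta$ has norm at
most $C/\delta$. For the fourth, use \eqref{estmass}.

The last term is supported in $\{\delta\leq r\leq2\delta\}$. Let $S$
be any measurable set and $S'$ its $\delta/2$-neighborhood in the
variable $x$. Covering by small balls gives, for $0<\alpha\leq1$, the
interpolation inequality
\begin{equation}\label{interp}
  \|\nabla_xu\|_{L^2(S)}\leq C\alpha\delta\,\|\nabla_x^2u\|_{L^2(S')}
  +\frac{C}{\alpha\delta}\,\|u\|_{L^2(S')}\,.
\end{equation}
Put $Y(\delta)=\delta\|L\theta_\delta\psi^{(n)}\|$. Since
$\theta_{\delta/4}=1$ on $\{r\geq\delta/2\}$, \eqref{interp} and
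\eqref{estmass} imply
\[
  Y(\delta)\leq C_n\alpha\,Y(\delta/4)+C_n\alpha^{-1}[\psi]\,.
\]
The supremum of $Y$ over $(0,1]$ is finite, because
$\nabla_x\psi\in L^2$ for $\eps>0$. Choosing $C_n\alpha\leq1/2$ gives
\eqref{estreg}.
\end{proof}

The cancellation described in the introduction can now be made
precise. Since $W$ is real,
\begin{equation}\label{cancel}
  \Im\bigl[\,\overline{A\psi}\,\psi\bigr]=\Im\bigl[\,\overline R\,\psi\bigr]\,.
\end{equation}
We sum \eqref{currents} over the place of insertion and use
\eqref{estR}. For $\|\psi\|=1$ the result is
\begin{equation}\label{flux}
  \int dq\!\!\int\limits_{\text{creations}}\!\!|J|\,de
  =2\int dq\int dy\,|V|\,\bigl|\Im\bigl[\,\overline R\,\psi\bigr]\bigr|
  \leq C\,\bigl\|\,|z|^{16/15}v_\eps\bigr\|\,[\psi]\leq C[\psi]\,.
\end{equation}
By antisymmetry of $J$, the integral over the annihilations has the
same value.

\begin{corollary}\label{conditions}
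Let $0\leq\eps\leq1$, and let $\psi_0\in D(H_\eps)$ be normalized. Then
\eqref{currents} defines a current that satisfies {\rm(A)} and
{\rm(B)}.
\end{corollary}

\begin{proof}
The quantity $[\psi_t]$ does not depend on $t$, and we absorb it in
the constants. For a hop,
\begin{equation}\label{hopflux}
  |J(q,e)|\leq2\nu(h)\,\min\bigl(|\psi(q)|,|\psi(qe)|\bigr)\,|\psi(qe)-\psi(q)|\,.
\end{equation}
By \eqref{estreg}, $j$ is integrable on $\conf_n\cap\{r\geq\delta\}$, and
\begin{equation}\label{hopdom}
  \int_{\conf_n\cap\{r\geq\delta\}}|J(q,e)|\,dq\leq C_{n,\delta}\,\nu(h)\min(1,|h|)\,.
\end{equation}
The right hand side is integrable against $|e|\,dh$. Together with
\eqref{flux}, this proves \eqref{locint}, even with
$\conf_n\cap\{r\geq\delta\}$ in place of $K$. Condition (B) follows
from \eqref{estreg} and Lemma~\ref{lusin}.

For (A), consider $\theta=\one_{n\leq n_0}\,\theta_\delta$. It is
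enough to make $\Var(\theta)$ small. A further smooth cutoff at large
$|q|$ then changes $\Var$ arbitrarily little, by the integrability
just proved. We let first $\delta\to0$ and then $n_0\to\infty$. The
initial term of $\Var(\theta)$ tends to zero. So does the contribution
of creations and annihilations, by \eqref{flux} and dominated
convergence. It remains to treat the hops and the drift in a fixed
sector $n\geq1$.

A hop changes $\theta_\delta$ by at most $C\min(1,|h|/\delta)$, and
only if $r(q)\leq2\delta$ or $r(qe)\leq2\delta$. By \eqref{estN}, the
difference $\psi(qe)-\psi(q)$ has $L^2$ norm at most $C|h|^{1/5}$. So
\eqref{hopflux} and \eqref{estmass} bound the contribution of the hops
by
\[
  C_n\,\delta\int\nu(h)\,|h|^{1/5}\min(1,|h|/\delta)\,dh\leq C_n\,\delta^{1/5}\,.
\]

For the drift, by boson symmetry it suffices to consider
\[
  \frac1\delta\int_S|j|\,dq\,,\qquad
  S=\{q\in\conf_n: r(q)\geq\delta,\ |y_n-x_i|\leq2\delta\}\,.
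\]
By \eqref{estmass}, \eqref{estreg}, and \eqref{interp}, we have
$\|\psi\|_{L^2(S)}\leq C\delta$ and $\|\nabla_x\psi\|_{L^2(S)}\leq C_n$.
So this quantity is bounded uniformly in $t$ and $\delta$. By
dominated convergence, we need only show that it tends to zero for
each fixed $t$.

Let $0<\alpha\leq1$, and choose $\varphi\in C_c^\infty(\conf_{n-1})$
with $\|\varphi-\psi^{(n-1)}\|\leq\alpha^2$. Put
\[
  \Psi=n^{-1/2}\,W(x,y_n)\,\varphi(x,y_1,\ldots,y_{n-1})\,,\qquad u=\psi^{(n)}+\Psi\,.
\]
Then $\sqrt n\,u=R+W(\varphi-\psi^{(n-1)})$. On $S'$ we have
$|\nabla_x^aW|\leq C\delta^{-1/2-a}$, and $y_n$ ranges over a set of
volume at most $C\delta^3$. Hence, for all sufficiently small $\delta$,
\eqref{estR} and \eqref{estreg} give
\[
  \|\Psi\|_{L^2(S')}\leq C\delta\,,\qquad
  \|u\|_{L^2(S')}\leq C\alpha^2\delta\,,\qquad
  \|\nabla_x^2u\|_{L^2(S')}\leq C_n/\delta\,.
\]
By \eqref{interp}, $\|\nabla_xu\|_{L^2(S)}\leq C_n\alpha$. Now
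\[
  \tfrac12\,j=\Im\bigl[\,\overline u\,\nabla_x\psi\bigr]
  -\Im\bigl[\,\overline\Psi\,\nabla_xu\bigr]
  +n^{-1}W^2\,\Im\bigl[\,\overline\varphi\,\nabla_x\varphi\bigr]\,.
\]
The term $|\varphi|^2W\nabla_xW$ is real and has dropped out. The
integrals over $S$ of the three remaining terms, in absolute value,
are at most $C_n\alpha^2\delta$, $C_n\alpha\delta$, and
$C_\varphi\delta^2$. Thus
$\limsup_{\delta\to0}\delta^{-1}\int_S|j|\leq C_n\alpha$, and $\alpha$
was arbitrary.
\end{proof}

\section{Global Existence and Removal of the Cutoff}\label{sec:main}

\begin{theorem}\label{main}
Let $M\geq1$, $g\in\RRR$, and $0\leq\eps\leq1$, where $\eps=0$ is the
renormalized model. Let $\psi_0\in D(H_\eps)$ be normalized, let
$\psi_t=\E^{-\I tH_\eps}\psi_0$, and let $Q_0$ have density
$|\psi_0|^2$.
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\item The law of motion \eqref{law} has an equivariant solution $Q$
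that starts at $Q_0$ and exists for all $t\geq0$. It is a Markov
process. Every solution with the same $Q_0$ and $\Pi$, with any bound
$B$, coincides with $Q$.
\item The expected number of creations and annihilations in $[0,T]$ is
at most $CT(1+\|H_\eps\psi_0\|)$, with $C$ independent of $\eps$.
Almost surely, $\inf_{t\leq T}r(Q_t)>0$ for all $T$.
\item Let $\eps=0$ and $\eps_m\downarrow0$. Let
$\psi_0^m\in D(H_{\eps_m})$ be normalized, with $\psi_0^m\to\psi_0$
and $\sup_m\|H_{\eps_m}\psi_0^m\|<\infty$. Let $Q^m$ be the
corresponding processes, driven by the same $\Pi$ and coupled so that
$\PPP(Q^m_0\neq Q_0)\to0$. Then for every $T$,
\[
  \sup_{t\leq T}d(Q^m_t,Q_t)\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}\addtocounter{enumi}{2}
\item\label{remrecovery} States as in (c) exist for every $\psi_0\in D(H_0)$; one may
normalize the vectors \eqref{recovery}. The coupling exists because
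$|\psi_0^m|^2\to|\psi_0|^2$ in $L^1$.
\item Different sectors have infinite distance. So (c) implies that,
with probability tending to one, the processes with and without cutoff
have the same number of bosons at every time in $[0,T]$. In particular,
removing the cutoff produces no additional short-lived bosons.
\end{enumerate}

\begin{proof}[ of Theorem~\ref{main}]
By Corollary~\ref{conditions} and Remark~\ref{remunique}, solutions
are unique. It therefore suffices to work on a fixed interval $[0,T]$.

\emph{Existence for $\eps>0$.} Choose initial states $\psi_0^\eta$ as
in Lemma~\ref{tame} that converge to $\psi_0$ in $D(L)$ as $\eta\to0$,
and let $\psi^\eta_t=\E^{-\I tH_{\eps,\eta}}\psi_0^\eta$. We have
$1\leq\omega_\eta\leq\omega$ and $\omega_\eta\to\omega$ pointwise. So
$H_{\eps,\eta}\to H_\eps$ strongly on $D(L)$, and hence
$\psi_t^\eta\to\psi_t$ for every $t$. The interaction is bounded
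relative to $L_\eta^{1/2}$, and $\|H_{\eps,\eta}\psi^\eta_t\|$ is
conserved. Thus $\|L_\eta\psi_t^\eta\|$ is bounded uniformly in $t$
and $\eta$.

It follows by interpolation that
$\nabla_x\psi^\eta_t\to\nabla_x\psi_t$. Therefore $\rho$, $j$, and the
creation and annihilation parts of $J$ converge in $L^1$ on each
sector. The hopping part converges in $L^1(dq)$ for each $h\neq0$. From
\eqref{levy} we get $\omega_\eta(k)\geq C^{-1}\min(|k|,1/\eta)$, and so
$|\E^{\I k\cdot h}-1|\leq C|h|\,\omega_\eta(k)$ for $|h|>\eta$. Hence a
bound of the form \eqref{hopdom} holds uniformly in $\eta$. By
dominated convergence the currents converge, and Lemma~\ref{tame} and
Theorem~\ref{general} provide an equivariant solution.

\emph{Existence for $\eps=0$, and (c).} Let $\psi_0^m$ be as in (c),
see Remark~\ref{remrecovery}. By Nelson's theorem,
$\psi^m_t\to\psi_t$ for every $t$. The bounds of
Proposition~\ref{estimates} hold uniformly in $m$ and $t$. By
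\eqref{estreg} and interpolation, $\nabla_x\psi^m_t\to\nabla_x\psi_t$
in $L^2(K)$ for compact $K\subset\conf^\circ$, which gives the
convergence of $j^m$. The hopping part of $J^m$ converges by
\eqref{hopdom} and dominated convergence.

For the creation part, split each $v_{\eps_m}(y-x_i)$, and likewise
$v_0(y-x_i)$, into the pieces with $|y-x_i|<s$ and $|y-x_i|\geq s$. By
\eqref{cancel}, \eqref{estR}, and \eqref{kernels}, the first piece
contributes to $\iint|J^m|\,de\,dq$ at most a constant times
\[
  \bigl\|\one_{|z|<s}\,|z|^{16/15}v_{\eps_m}\bigr\|\leq Cs^{1/15}\,.
\]
The second piece converges in $L^2(dz)$ by \eqref{kernels}, so its
contribution converges in $L^1$ on each sector. Letting $s\to0$ proves
the convergence of the creation part, and that of the annihilation
part follows by antisymmetry. Thus $\cur^m\to\cur$, and
Theorem~\ref{general} yields both the equivariant solution and (c).

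\emph{The remaining assertions.} Part (b) follows from \eqref{comp},
\eqref{flux}, and the last statement of Theorem~\ref{general}. For the
Markov property, repeat the construction from a time $s$ onward,
starting at $Q_s$ and using new independent random variables to couple
the initial values. By uniqueness, the result is $Q$ restricted to
$[s,T]$. This restriction is therefore a function of $Q_s$ and of
random variables that are independent of the past.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}\addtocounter{enumi}{4}
\item The cancellation \eqref{cancel} cannot be dispensed with. By
\eqref{Hformula}, $\langle\psi,a\psi\rangle=-c_\eps+O([\psi])$ for
normalized $\psi$. Hence $\iint|V|\,|A\psi|\,|\psi|$ diverges along
every sequence as in (c) when $g\neq0$, although \eqref{introflux}
stays bounded.
\item Theorem~\ref{main} concerns massive bosons and states in the
operator domain. The mass enters through $N\leq L$. We make no claim
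about states of merely finite energy, nor about the more singular point
coupling of nonrelativistic bosons considered in \cite{IBC}, for which
trajectories do reach $\{r=0\}$.
\end{enumerate}

\end{document}
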